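\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bE{\mathbb{E}}
\newcommand\bH{\mathbb{H}}
\newcommand\bL{\mathbb{L}}
\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Weighted estimates for the fractional Laplacian]{A short proof of weighted Sobolev regularity for non-local elliptic and parabolic equations on open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Choi, Kim and Ryu on the equations
$$
\Delta^{\alpha/2}u-\lambda u=f \qquad\text{and}\qquad u_t=\Delta^{\alpha/2}u+f
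$$
in an open set $D$ with zero exterior condition. We obtain existence, uniqueness, the representation of solutions, and weighted Sobolev estimates of every order, in the full range of weights. The zeroth order estimate is a Schur test with two supersolutions. All higher order estimates follow in one step from a truncated fundamental solution. Dirichlet heat kernel bounds, commutator estimates and bootstrapping are not needed. The proof covers half spaces and bounded $C^{1,1}$ open sets, and it applies without change to bounded $C^1$ open sets.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the elliptic problem
\begin{equation}\label{ell}
\begin{cases}
Lu-\lambda u=f &\text{in } D,\\
u=0 &\text{in } D^c,
\end{cases}
\end{equation}
where $\lambda\ge0$, and the parabolic problem
\begin{equation}\label{par}
\begin{cases}
\partial_tu=Lu+f &\text{in } (0,T)\times D,\\
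u(0,\cdot)=u_0 &\text{in } D,\\
u=0 &\text{in } [0,T]\times D^c.
\end{cases}
\end{equation}
Here $\alpha\in(0,2)$, and $L=\Delta^{\alpha/2}$ is the operator with symbol $-|\xi|^\alpha$:
$$
Lu(x)=c_d\,\mathrm{p.v.}\!\int_{\bR^d}\frac{u(y)-u(x)}{|x-y|^{d+\alpha}}\,dy .
$$

Let $D$ be a half space or a bounded $C^{1,1}$ open set, and let $\rho$ be the distance to $\partial D$. Choi, Kim and Ryu \cite{CKR} proved that both problems are uniquely solvable in Sobolev spaces weighted by powers of $\rho$. Their estimate for \eqref{ell} is
\begin{equation}\label{intro}
\|u\|_{H^{\gamma+\alpha}_{p,\theta-\alpha p/2}(D)}\le C\|f\|_{H^{\gamma}_{p,\theta+\alpha p/2}(D)},
\qquad \gamma\ge0,\quad d-1<\theta<d-1+p,
\end{equation}
and they showed that the range of $\theta$ cannot be enlarged. Our purpose is to give a simpler proof of their main results, \cite[Theorems 2.2, 2.3, 2.9 and 2.10]{CKR}, at full strength.

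We first recall the earlier proofs. In \cite{CKR} the zeroth order estimate is obtained by applying H\"older's inequality to the sharp upper bound for the Dirichlet heat kernel \cite{CKS,BGR}. This leads to a family of weighted integrals of the free heat kernel, which are estimated separately. Regularity is then raised in steps of size $\alpha/2$, using a commutator estimate and a weighted maximal inequality.

The closest later work is that of Dong and Ryu \cite{DR}, who treat general stable operators on $C^{1,\tau}$ open sets. They avoid heat kernel bounds by showing that powers of a regularized distance are supersolutions near the boundary, and we take this idea from them. Their main theorems concern $\gamma=0$. They reach the full range of $\theta$ on half spaces and bounded convex sets, and a smaller range on other sets. Their proof uses a commutator estimate and the method of continuity. For non-zero exterior data and for stochastic equations see \cite{KR1,KR2}.

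Our proof has three parts.
\begin{itemize}
\item For each $\beta\in(\alpha/2-1,\alpha/2)$ there is a supersolution comparable to $\rho^\beta$ in all of $D$. We take a power of the killing rate of the stable process. This function commutes with dilations, so a blow-up reduces the required inequality to a computation on the half line. A Schur test with two such supersolutions gives the zeroth order estimate, for the initial datum and the free term together.

\item Cutting off the fundamental solution of $\partial_t-L$ gives a local formula $u=K*f+R*u$. The kernel $K$ gains $\alpha$ derivatives and $R$ is smooth in $x$. Hence one passes from order $0$ to order $\gamma+\alpha$ at once. The non-local tail of $R$ is handled by a Schur test with the same two exponents.

\item Existence and the estimates for \eqref{ell} follow from the parabolic case with free term $e^{\lambda t}f$. The case $\lambda=0$ on a half space needs no separate argument. Uniqueness follows by duality.
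\end{itemize}

Several ingredients have a history. The localization to dyadic layers is Krylov's \cite{Kr}, and it is also the framework of \cite{CKR,DR}. Superharmonic functions serve as weights in Seo's $L_p$-theory for the Laplacian \cite{Seo}. The action of the Green operator on powers of $\rho$ was determined in \cite{AGV} from two-sided Green function bounds. Barriers on $C^1$ domains appear in \cite{RS}, the half line computation is known (see \cite{BBC,DR}), and regularized distances defined by integrals are used in \cite{DFM}. Truncating a fundamental solution is the classical way to prove hypoellipticity \cite[Section 4.4]{Ho}. What we add is a way of combining these ideas that removes the long steps of the earlier proofs.

The argument needs only a $C^1$ boundary, as in the second order theory \cite{KK}. We are not aware of an earlier proof of \eqref{intro} in that generality. We use no result of \cite{CKR} or \cite{DR}. We quote only general facts about L\'evy processes and function spaces, and the Marcinkiewicz multiplier theorem.

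The results are stated in Section \ref{sec main}. Section \ref{sec zero} contains the zeroth order estimates, Section \ref{sec high} the higher order estimates, and Section \ref{sec proof} completes the proofs. Two elementary computations are placed in the appendix.

We close with notation. Functions on $D$, including all powers of $\rho$, are extended by zero to $\bR^d$. We write $\langle f,g\rangle=\int_{\bR^d}fg\,dx$ and
$$
\omega(x):=(1+|x|)^{-d-\alpha}.
$$
For $\phi\in C_c^\infty(\bR^d)$ we have $|L\phi|\le C(\phi)\omega$. Thus $Lu$ is defined as the distribution $\phi\mapsto\langle u,L\phi\rangle$ whenever $u\omega\in L_1$. The symbol $\nabla^k$ stands for the spatial derivatives of order $k$, and $A\approx B$ means $C^{-1}A\le B\le CA$. Constants depend only on $d,\alpha,D$ and the exponents in the statement at hand, unless a further dependence is indicated. They never depend on $T$ or $\lambda$.

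\section{Main results}\label{sec main}

From now on $D$ is either $\bR^d_+$ or a bounded $C^1$ open set. The latter means that near each boundary point, in suitable orthonormal coordinates, $D$ is the region above the graph of a $C^1$ function. We do not assume that $D$ is connected. We fix
$$
T\in(0,\infty),\qquad p\in(1,\infty),\qquad \theta\in(d-1,d-1+p),
$$
and put
$$
\theta_\pm:=\theta\pm\alpha p/2,\qquad \theta_0:=\theta_-+\alpha .
$$

\subsection{Uniqueness and existence}

For $\mu\in\bR$ let $L_{p,\mu}(D):=L_p(D,\rho^{\mu-d}dx)$ and $\bL_{p,\mu}(D,T):=L_p((0,T);L_{p,\mu}(D))$. We omit $D$ and $T$ inside norms.

\begin{definition}
$(i)$ A function $u$ vanishing on $[0,T]\times D^c$ is a weak solution of \eqref{par} if, for all $\phi\in C_c^\infty(D)$ and all $t\in[0,T]$,
\begin{equation}\label{weak}
\langle u(t),\phi\rangle=\langle u_0,\phi\rangle+\int_0^t\big(\langle u(s),L\phi\rangle+\langle f(s),\phi\rangle\big)\,ds .
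\end{equation}

$(ii)$ A function $u$ vanishing on $D^c$ is a weak solution of \eqref{ell} if $\langle u,L\phi-\lambda\phi\rangle=\langle f,\phi\rangle$ for all $\phi\in C_c^\infty(D)$.

In both cases the integrals are required to converge absolutely.
\end{definition}

Let $X$ be the L\'evy process with $\bE e^{i\xi\cdot X_t}=e^{-t|\xi|^\alpha}$. For an open set $U$, let $\tau_U$ be the first exit time of $x+X$ from $U$. The semigroup of the process killed on leaving $D$ is
$$
P_tg(x):=\bE[g(x+X_t);\,t<\tau_D]=\int_Dp^D(t,x,y)g(y)\,dy .
$$

\begin{theorem}[Parabolic case]\label{thm1}
Let $u_0\in L_{p,\theta_0}(D)$ and $f\in\bL_{p,\theta_+}(D,T)$. Then
\begin{equation}\label{rep}
u(t):=P_tu_0+\int_0^tP_{t-s}f(s)\,ds
\end{equation}
is the unique weak solution of \eqref{par} in $\bL_{p,\theta_-}(D,T)$, and
$$
\|u\|_{\bL_{p,\theta_-}}\le C\big(\|u_0\|_{L_{p,\theta_0}}+\|f\|_{\bL_{p,\theta_+}}\big).
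$$
\end{theorem}

\begin{theorem}[Elliptic case]\label{thm2}
Let $\lambda\ge0$ and $f\in L_{p,\theta_+}(D)$. The integral
$$
G^\lambda f:=\int_0^\infty e^{-\lambda s}P_sf\,ds
$$
converges absolutely a.e., and $u:=-G^\lambda f$ is the unique weak solution of \eqref{ell} in $L_{p,\theta_-}(D)$. Moreover $\|u\|_{L_{p,\theta_-}}\le C\|f\|_{L_{p,\theta_+}}$, and $G^\lambda f\to G^0f$ in $L_{p,\theta_-}(D)$ as $\lambda\downarrow0$.
\end{theorem}

\begin{remark}
$(i)$ The minus sign in $u=-G^\lambda f$ is forced by \eqref{ell}; it is omitted in \cite{CKR}. For $D=\bR^d_+$ and $\lambda=0$, the solution is described there as a weak limit. Theorem \ref{thm2} gives strong convergence and identifies the limit.

$(ii)$ The definition in \cite{CKR} asks that $\langle u(s),L\phi\rangle$ exist for every $s$. We read this as almost every $s$, which is all that \eqref{weak} involves. This reading is necessary. If $p<2$ and $\theta$ is close to $d-1+p$, then $u_0\in L_{p,\theta_0}(D)$ need not be integrable near $\partial D$, so the pairing can diverge at $s=0$.
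\end{remark}

\subsection{Regularity of solutions}

As a regularized distance we use
\begin{equation}\label{psi}
\psi(x)=\psi_D(x):=\Big(c_d\int_{D^c}|x-y|^{-d-\alpha}\,dy\Big)^{-1/\alpha},\qquad x\in D.
\end{equation}
By Lemma \ref{dist}, $\psi$ is smooth in $D$ and
\begin{equation}\label{psi est}
\psi\approx\rho,\qquad |\nabla^k\psi|\le C(k)\rho^{1-k}.
\end{equation}
Fix a nonnegative $\zeta\in C_c^\infty((0,\infty))$ that is positive on $[1,e]$. For $n\in\bZ$ put
$$
\zeta_n(x):=\zeta\big(e^{-n}\psi(e^nx)\big),\qquad u_n(x):=u(e^nx).
$$
Let $H^\gamma_p$ and $B^\gamma_p=B^\gamma_{p,p}$ be the Bessel potential and Besov spaces on $\bR^d$. The weighted spaces $H^\gamma_{p,\mu}(D)$ and $B^\gamma_{p,\mu}(D)$ consist of the distributions on $D$ for which the respective norm
\begin{equation}\label{norm}
\|u\|^p_{H^\gamma_{p,\mu}}:=\sum_{n\in\bZ}e^{n\mu}\|\zeta_nu_n\|^p_{H^\gamma_p},\qquad
\|u\|^p_{B^\gamma_{p,\mu}}:=\sum_{n\in\bZ}e^{n\mu}\|\zeta_nu_n\|^p_{B^\gamma_p}
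\end{equation}
is finite. We set $\bH^\gamma_{p,\mu}(D,T):=L_p((0,T);H^\gamma_{p,\mu}(D))$.

We use the following standard properties \cite{Kr,Lo}. Different choices of the cut-off functions give equivalent norms. For $m=0,1,2,\dots$,
\begin{equation}\label{integer}
\|u\|_{H^m_{p,\mu}}\approx\sum_{k\le m}\|\rho^k\nabla^ku\|_{L_{p,\mu}} .
\end{equation}
The embeddings on $\bR^d$ show that $H^\gamma_{p,\mu}(D)$ decreases in $\gamma$ and that $B^\gamma_{p,\mu}(D)\subset L_{p,\mu}(D)$ for $\gamma>0$. Finally, $\|\psi^\nu u\|_{H^\gamma_{p,\mu}}\approx\|u\|_{H^\gamma_{p,\mu+\nu p}}$, and likewise for Besov spaces. This last fact serves only to translate the next two theorems into the notation of \cite{CKR}.

\begin{theorem}[Parabolic case]\label{thm3}
Let $\gamma\ge0$, $u_0\in B^{\gamma+\alpha-\alpha/p}_{p,\theta_0}(D)$ and $f\in\bH^\gamma_{p,\theta_+}(D,T)$. Then the solution in Theorem \ref{thm1} satisfies
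\begin{equation}\label{par est}
\|u\|_{\bH^{\gamma+\alpha}_{p,\theta_-}}+\|\partial_tu\|_{\bH^{\gamma}_{p,\theta_+}}
\le C\big(\|u_0\|_{B^{\gamma+\alpha-\alpha/p}_{p,\theta_0}}+\|f\|_{\bH^\gamma_{p,\theta_+}}\big).
\end{equation}
\end{theorem}

\begin{theorem}[Elliptic case]\label{thm4}
Let $\gamma,\lambda\ge0$ and $f\in H^\gamma_{p,\theta_+}(D)$. Then the solution in Theorem \ref{thm2} satisfies
\begin{equation}\label{ell est}
\lambda\|u\|_{H^\gamma_{p,\theta_+}}+\|u\|_{H^{\gamma+\alpha}_{p,\theta_-}}\le C\|f\|_{H^\gamma_{p,\theta_+}} .
\end{equation}
\end{theorem}

The H\"older estimates in \cite{CKR} are consequences of these theorems and of embeddings, and we do not repeat them.

\section{Zeroth order estimates}\label{sec zero}

\subsection{Supersolutions}

\begin{lemma}\label{barrier}
Let $\beta\in(\alpha/2-1,\alpha/2)$. There is $h\in C^\infty(D)$, vanishing on $D^c$, such that $h\approx\rho^\beta$ and $Lh\le-c\rho^{\beta-\alpha}$ in $D$ for some $c>0$.
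\end{lemma}

\begin{proof}
Put $w:=\psi^\beta$. By \eqref{psi est} and \eqref{tail}, $w\omega\in L_1$, so $Lw$ is locally bounded in $D$. If $D$ is a half space, then $\psi$ is a constant multiple of $\rho$, and $h=w$ works by Lemma \ref{line}. So let $D$ be bounded.

\textbf{1}. We show that for some $c,\delta>0$,
\begin{equation}\label{near}
Lw\le-c\rho^{\beta-\alpha}\quad\text{in }\{x\in D:\rho(x)<\delta\}.
\end{equation}
Take any $x_j\in D$ with $r_j:=\rho(x_j)\to0$, and set
$$
D_j:=r_j^{-1}(D-x_j),\qquad w_j(y):=r_j^{-\beta}w(x_j+r_jy)=\psi_{D_j}^\beta(y).
$$
Since $\partial D$ is compact and $C^1$, a subsequence of $D_j$ converges to a half space $H\ni0$ with $\dist(0,\partial H)=1$. This means that $1_{D_j}\to1_H$ locally uniformly off $\partial H$. Dominated convergence in \eqref{psi} gives $w_j\to\psi_H^\beta$ pointwise off $\partial H$.

By \eqref{psi est}, the $w_j$ are bounded in $C^2(\{|y|\le1/2\})$. Choose $q>1$ with $-1<q\beta<\alpha$. By \eqref{tail} with exponent $q\beta$ and $x=x_j$, the $w_j$ are bounded in $L_q(\omega\,dy)$. As $\omega\,dy$ is a finite measure, $w_j\to\psi_H^\beta$ in $L_1(\omega\,dy)$. We may therefore pass to the limit, on $|y|\le1/2$ and on $|y|>1/2$, in
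$$
r_j^{\alpha-\beta}Lw(x_j)=Lw_j(0)=\frac{c_d}{2}\int_{\bR^d}\frac{w_j(y)+w_j(-y)-2w_j(0)}{|y|^{d+\alpha}}\,dy .
$$
The limit is $L\psi_H^\beta(0)$, which is negative by Lemma \ref{line}. Since the sequence $x_j$ was arbitrary, \eqref{near} follows.

\textbf{2}. On the compact set $A:=\{x\in D:\rho(x)\ge\delta\}$, the function $Lw$ is bounded and $w\ge m$ for some $m>0$. Take a smooth concave nondecreasing $\Phi$ on $[0,\infty)$ with $\Phi(0)=0$ and $\Phi=1$ on $[m,\infty)$. Concavity and \eqref{near} give
$$
L\Phi(w)\le\Phi'(w)Lw\le0\quad\text{in }D\setminus A .
$$
The function $\Phi(w)$ attains its maximum $1$ at every point of $A$ and vanishes on $D^c$. Hence $L\Phi(w)\le-\psi^{-\alpha}$ on $A$. Since $0\le\Phi(w)\le\Phi'(0)w$, the function $h:=w+M\Phi(w)$ has the required properties when $M$ is large.
\end{proof}

We need three facts about $X$, valid for every open set $D$ (see \cite[Chapters I and II]{Be} and \cite{BSW}). First, $P_t$ is symmetric: $\langle P_tf,g\rangle=\langle f,P_tg\rangle$ for $f,g\ge0$. Second, if open sets $U$ increase to $D$, then $\tau_U\uparrow\tau_D$ a.s., by quasi-left continuity. Third, for $\phi\in C_c^\infty(\bR^d)$ and a bounded stopping time $\tau$, Dynkin's formula holds:
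\begin{equation}\label{dynkin}
\bE\phi(x+X_\tau)=\phi(x)+\bE\int_0^\tau L\phi(x+X_s)\,ds .
\end{equation}

\begin{lemma}\label{excessive}
Let $\beta\in(\alpha/2-1,\alpha/2)$. Then, with $C$ independent of $t\ge0$,
\begin{equation}\label{key}
P_t\rho^\beta+\int_0^tP_s\rho^{\beta-\alpha}\,ds\le C\rho^\beta\quad\text{in }D.
\end{equation}
\end{lemma}

\begin{proof}
Take $h$ from Lemma \ref{barrier} and an open set $U\Subset D$ containing $x$. Choose $\phi\in C_c^\infty(D)$ with $0\le\phi\le h$ and $\phi=h$ on $U$. Then $L\phi\le Lh\le-c\rho^{\beta-\alpha}$ in $U$. Formula \eqref{dynkin} with $\tau=t\wedge\tau_U$ yields
$$
\bE[h(x+X_t);\,t<\tau_U]+c\,\bE\int_0^{t\wedge\tau_U}\rho^{\beta-\alpha}(x+X_s)\,ds\le h(x).
$$
Let $U\uparrow D$ and use monotone convergence.
\end{proof}

\subsection{Two Schur tests}

The condition on $\theta$ says exactly that $a:=(\theta-d+1)/p$ lies in $(0,1)$. Hence the two numbers
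$$
\beta:=\alpha/2-a,\qquad \sigma:=\alpha/2-1+a
$$
both lie in $(\alpha/2-1,\alpha/2)$. They satisfy
\begin{equation}\label{exp}
\begin{gathered}
\sigma-(p-1)\beta=\theta_0-d,\qquad \sigma-\alpha-(p-1)\beta=\theta_--d,\\
\sigma-(p-1)(\beta-\alpha)=\theta_+-d .
\end{gathered}
\end{equation}

\begin{lemma}\label{zero}
Let $u_0\in L_{p,\theta_0}(D)$ and $f\in\bL_{p,\theta_+}(D,T)$. Then the function \eqref{rep} satisfies
$$
\|u\|_{\bL_{p,\theta_-}}+\sup_{t\le T}\|u(t)\|_{L_{p,\theta_0}}\le C\big(\|u_0\|_{L_{p,\theta_0}}+\|f\|_{\bL_{p,\theta_+}}\big).
$$
\end{lemma}

\begin{proof}
We may assume $u_0,f\ge0$. Put $F_0:=\rho^{-(p-1)\beta}u_0^p$ and $F:=\rho^{-(p-1)(\beta-\alpha)}f^p$. By H\"older's inequality,
\begin{align*}
(P_tu_0)^p&\le(P_t\rho^\beta)^{p-1}P_tF_0,\\
\Big(\int_0^tP_{t-s}f(s)\,ds\Big)^p&\le\Big(\int_0^tP_s\rho^{\beta-\alpha}ds\Big)^{p-1}\int_0^tP_{t-s}F(s)\,ds .
\end{align*}
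So \eqref{key} gives
$$
\rho^{-(p-1)\beta}u(t)^p\le CP_tF_0+C\int_0^tP_{t-s}F(s)\,ds .
$$
Integrate this against $\rho^{\sigma-\alpha}dx\,dt$ over $(0,T)\times D$. Also integrate it against $\rho^\sigma dx$ for fixed $t$. By the symmetry of $P_t$ and \eqref{key} with exponent $\sigma$, in both cases the right-hand side is at most
$$
C\langle F_0,\rho^\sigma\rangle+C\int_0^T\langle F(s),\rho^\sigma\rangle\,ds .
$$
In view of \eqref{exp}, this is the assertion.
\end{proof}

The non-local terms will be controlled by
$$
Nu(x):=\int_D\frac{|u(y)|}{(\rho(x)+|x-y|)^{d+\alpha}}\,dy,\qquad x\in D .
$$

\begin{lemma}\label{N}
We have $\|Nu\|_{L_{p,\theta_+}}\le C\|u\|_{L_{p,\theta_-}}$. In particular, $\langle|u|,\omega\rangle\le C\|u\|_{L_{p,\theta_-}}$.
\end{lemma}

\begin{proof}
Put $F:=\rho^{-(p-1)\beta}|u|^p$. By H\"older's inequality and \eqref{tail},
$$
(Nu)^p\le(N\rho^\beta)^{p-1}NF\le C\rho^{(p-1)(\beta-\alpha)}NF .
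$$
The kernel of $N$ is comparable to its transpose, because $\rho(y)\le\rho(x)+|x-y|$. So \eqref{exp} and \eqref{tail} give
$$
\|Nu\|^p_{L_{p,\theta_+}}\le C\langle NF,\rho^\sigma\rangle\le C\langle F,N\rho^\sigma\rangle\le C\langle F,\rho^{\sigma-\alpha}\rangle=C\|u\|^p_{L_{p,\theta_-}} .
$$
For the last claim, note that $\langle|u|,\omega\rangle\le CNu(x)$ for $x$ in a fixed ball $B\Subset D$.
\end{proof}

\begin{lemma}\label{exist}
Under the assumptions of Lemma \ref{zero}, the function \eqref{rep} is a weak solution of \eqref{par}.
\end{lemma}

\begin{proof}
Let $\phi\in C_c^\infty(D)$. Formula \eqref{dynkin} with $\tau=t\wedge\tau_D$ reads $P_t\phi=\phi+\int_0^tP_rL\phi\,dr$ in $D$. Substitute this into
$$
\langle u(t),\phi\rangle=\langle u_0,P_t\phi\rangle+\int_0^t\langle f(s),P_{t-s}\phi\rangle\,ds
$$
and use symmetry again. We obtain
$$
\langle u(t),\phi\rangle=\langle u_0,\phi\rangle+\int_0^t\langle f(s),\phi\rangle\,ds
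+\int_0^t\Big\langle P_ru_0+\int_0^rP_{r-s}f(s)\,ds,\,L\phi\Big\rangle\,dr,
$$
which is \eqref{weak}. All the integrals converge absolutely, by Lemma \ref{zero} applied to $|u_0|$ and $|f|$ and by Lemma \ref{N}. This justifies the use of Fubini's theorem.
\end{proof}

\section{Higher order estimates}\label{sec high}

Take $\eta\in C_c^\infty((0,\infty))$ with $0\le\eta\le1$ and $\eta=1$ near $\supp\zeta$, and define $\eta_n$ in the same way as $\zeta_n$. Then $\eta_n$ may replace $\zeta_n$ in \eqref{norm}. By \eqref{psi est}, each derivative of $\zeta_n$ is bounded uniformly in $n$. Hence the $\zeta_n$ are uniformly bounded pointwise multipliers on every $H^\gamma_p$. Since $\psi$ is Lipschitz on $\bR^d$, there is $\varepsilon\in(0,1)$, independent of $n$, such that
$$
\eta_n=1\quad\text{on the $2\varepsilon$-neighbourhood of }\supp\zeta_n .
$$

For a function $v$ on $\bR^d$ put $S_n(v):=\|\eta_n\,(\omega*|v|)\|_{L_p}$. If $J$ is smooth and $|\nabla^kJ|\le C_k\omega$ for all $k$, then Leibniz' rule gives, for every $\gamma$,
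\begin{equation}\label{smooth}
\|\zeta_n\,(J*v)\|_{H^\gamma_p}\le CS_n(v).
\end{equation}
Here $C$ depends on $J$ only through the constants $C_k$. For $x\in\supp\eta_n$ we have $\rho(e^nx)\approx e^n$, and so $(\omega*|u_n|)(x)\approx e^{n\alpha}Nu(e^nx)$. Therefore Lemma \ref{N} implies
\begin{equation}\label{sum}
\sum_{n\in\bZ}e^{n\theta_-}S_n(u_n)^p\le C\|Nu\|^p_{L_{p,\theta_+}}\le C\|u\|^p_{L_{p,\theta_-}} .
\end{equation}
We will also use the standard equivalence
\begin{equation}\label{lift}
\|v\|_{H^{\gamma+\alpha}_p}\approx\|v\|_{H^\gamma_p}+\|Lv\|_{H^\gamma_p} .
\end{equation}

\begin{lemma}\label{Lbdd}
For $\gamma\ge0$ we have $\|Lu\|_{H^\gamma_{p,\theta_+}}\le C\|u\|_{H^{\gamma+\alpha}_{p,\theta_-}}$.
\end{lemma}

\begin{proof}
Let $J$ be a smooth function equal to $c_d|x|^{-d-\alpha}$ for $|x|\ge\varepsilon$. Then
$$
e^{n\alpha}\zeta_n(Lu)_n=\zeta_nL(\eta_nu_n)+\zeta_n\,J*\big((1-\eta_n)u_n\big).
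$$
By \eqref{lift} and \eqref{smooth}, the $H^\gamma_p$ norm of the right-hand side is at most $C\|\eta_nu_n\|_{H^{\gamma+\alpha}_p}+CS_n(u_n)$. Take $p$-th powers, multiply by $e^{n\theta_-}$, sum over $n$, and use \eqref{sum}.
\end{proof}

In the next lemma and in Theorem \ref{interior}, convolutions with $K$ and $R$ are taken in $(t,x)\in\bR^{1+d}$.

\begin{lemma}\label{param}
There are $K\in L_1(\bR^{1+d})$, supported in $[0,1]\times\{|x|\le\varepsilon\}$, and a function $R$ such that
\begin{equation}\label{KR}
(\partial_t-L)K=\delta_{(0,0)}-R,\qquad |\nabla^kR(t,x)|\le C_k1_{[0,1]}(t)\,\omega(x)\quad(k\ge0).
\end{equation}
Moreover, for every $\gamma$,
\begin{equation}\label{Kest}
\|K*g\|_{L_p(\bR;H^{\gamma+\alpha}_p)}\le C\|g\|_{L_p(\bR;H^\gamma_p)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Gamma(t,\cdot)$ be the density of $X_t$ for $t>0$, and let $\Gamma=0$ for $t\le0$. Then $(\partial_t-L)\Gamma=\delta_{(0,0)}$.

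For $j\in\{0,1\}$ and $k\ge0$, the function $\partial_t^j\nabla^k\Gamma$ is bounded on $\{t>0\}$ outside any neighbourhood of $(0,0)$. To see this, let $b_t(\xi)$ be its Fourier transform in $x$. For $t\ge t_0>0$, the functions $b_t$ are bounded in $L_1$. For $|x|\ge r_0>0$, we use that
$$
|\nabla_\xi^mb_t(\xi)|\le C|\xi|^{k+j\alpha-m}\quad\text{uniformly in }t>0 .
$$
Split $b_t$ by a smooth cut-off near $\xi=0$. The compactly supported part is bounded in $L_1$. The other part contributes at most $C|x|^{-m}$, after $m>d+k+\alpha$ integrations by parts.

Take $\chi\in C_c^\infty((-1,1)\times\{|x|<\varepsilon\})$ equal to $1$ near $(0,0)$, and put
$$
K:=\chi\Gamma,\qquad R:=(\partial_t-L)\big((1-\chi)\Gamma\big).
$$
The identity in \eqref{KR} holds, and it shows that $R=0$ for $t\notin[0,1]$. Since $\Gamma(t,\cdot)\to\delta_0$ as $t\downarrow0$, the function $(1-\chi)\Gamma$ has no jump at $t=0$. So, by the previous paragraph, $R$ is a function and each $\nabla^kR$ is bounded. For $|x|\ge2$ the identity gives
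$$
R(t,x)=c_d\int_{|y|\le\varepsilon}K(t,y)|x-y|^{-d-\alpha}\,dy .
$$
As $\|K(t,\cdot)\|_{L_1}\le C$, the bounds in \eqref{KR} follow.

Taking the Fourier transform in $(t,x)$, we find
$$
|\xi|^\alpha\widehat K=m\cdot(1-\widehat R),\qquad m(\tau,\xi):=\frac{|\xi|^\alpha}{i\tau+|\xi|^\alpha}.
$$
We have $|\partial_\tau^j\nabla_\xi^km|\le C|\tau|^{-j}|\xi|^{-k}$ for all $j,k\ge0$. By the Marcinkiewicz theorem \cite[Section 6.2]{Gr}, a function with these bounds is a Fourier multiplier on $L_p(\bR^{1+d})$. So are $\widehat K$ and $\widehat R$, because $K,R\in L_1$. Now \eqref{Kest} follows from \eqref{lift}.
\end{proof}

Let $u\in\bL_{p,\theta_-}(D,T)$ be a weak solution of \eqref{par}, and let $\phi\in C_c^\infty([0,T)\times D)$. Apply \eqref{weak} at time $t$ with the test function $\partial_t\phi(t)$, and integrate in $t$. By Fubini's theorem,
\begin{equation}\label{weak2}
\int_0^T\langle u,(-\partial_t-L)\phi\rangle\,dt=\langle u_0,\phi(0)\rangle+\int_0^T\langle f,\phi\rangle\,dt .
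\end{equation}

To deal with initial data we use the classical trace theorem for $B_p^{\gamma+\alpha-\alpha/p}=(H^\gamma_p,H^{\gamma+\alpha}_p)_{1-1/p,p}$; see \cite[Sections 1.8.2 and 2.4.2]{Tr}. It states that each $V_0$ in this space is the value at $t=0$ of a function $V$ with
\begin{equation}\label{trace}
\|V\|_{L_p(\bR_+;H^{\gamma+\alpha}_p)}+\|\partial_tV\|_{L_p(\bR_+;H^\gamma_p)}\le C\|V_0\|_{B_p^{\gamma+\alpha-\alpha/p}} .
\end{equation}

\begin{theorem}[Higher regularity]\label{interior}
Let $\gamma$, $u_0$ and $f$ be as in Theorem \ref{thm3}, and let $u\in\bL_{p,\theta_-}(D,T)$ be a weak solution of \eqref{par}. Then
$$
\|u\|_{\bH^{\gamma+\alpha}_{p,\theta_-}}\le C\big(\|u_0\|_{B^{\gamma+\alpha-\alpha/p}_{p,\theta_0}}+\|f\|_{\bH^\gamma_{p,\theta_+}}+\|u\|_{\bL_{p,\theta_-}}\big).
$$
\end{theorem}

\begin{proof}
\textbf{1}. Fix $n$ and put $T_n:=e^{-n\alpha}T$, $I:=(0,T_n)$ and
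$$
v(t,x):=u(e^{n\alpha}t,e^nx),\qquad g(t,x):=e^{n\alpha}f(e^{n\alpha}t,e^nx),\qquad v_0(x):=u_0(e^nx).
$$
Take $V$ as in \eqref{trace} with $V_0=\eta_nv_0$, and set
$$
w:=(v-V)1_I,\qquad F:=(\eta_ng-\partial_tV+LV)1_I .
$$
Let $O_r$ be the $r$-neighbourhood of $\supp\zeta_n$. Since $\eta_n=1$ on $O_{2\varepsilon}$, rescaling \eqref{weak2} gives
\begin{equation}\label{weak3}
\iint w\,(-\partial_t-L)\phi=\iint F\phi,\qquad \phi\in C_c^\infty((-\infty,T_n)\times O_{2\varepsilon}).
\end{equation}

Let $\varphi\in C_c^\infty(I\times O_\varepsilon)$, and write $\check K(t,x)=K(-t,-x)$ and $\check R(t,x)=R(-t,-x)$. By the support property of $K$, the function $\phi:=\check K*\varphi$ is admissible in \eqref{weak3}. By \eqref{KR}, $(-\partial_t-L)\phi=\varphi-\check R*\varphi$. Since $w\omega\in L_1(\bR^{1+d})$ by Lemma \ref{N}, Fubini's theorem shows that $w=K*F+R*w$ in $I\times O_\varepsilon$. Hence, for a.e.\ $t\in I$,
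\begin{equation}\label{local}
\zeta_nv=\zeta_n\big(V+K*F-R*(V1_I)+R*(v1_I)\big).
\end{equation}

\textbf{2}. We estimate the first three terms in \eqref{local} by \eqref{trace}, \eqref{Kest} and the fact that $R\in L_1$. For the last term, \eqref{KR} and \eqref{smooth} give
$$
\|\zeta_n\,R*(v1_I)(t)\|_{H_p^{\gamma+\alpha}}\le C\int_{I\cap(t-1,t)}S_n(v(s))\,ds .
$$
Altogether,
$$
\int_I\|\zeta_nv\|^p_{H^{\gamma+\alpha}_p}\,dt\le C\|\eta_nv_0\|^p_{B_p^{\gamma+\alpha-\alpha/p}}+C\int_I\big(\|\eta_ng\|^p_{H^\gamma_p}+S_n(v)^p\big)\,dt ,
$$
with $C$ independent of $n$ and $T$. Multiply by $e^{n\theta_0}=e^{n\theta_-}e^{n\alpha}$, return to the original time variable, and sum over $n$. Since $\theta_-+\alpha p=\theta_+$, the theorem follows from \eqref{norm} and \eqref{sum}.
\end{proof}

\section{Proof of Theorems \ref{thm1}, \ref{thm2}, \ref{thm3} and \ref{thm4}}\label{sec proof}

\textbf{1}. Existence and estimates for the parabolic problem.

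By Lemmas \ref{zero} and \ref{exist}, the function \eqref{rep} is a weak solution and satisfies the estimate in Theorem \ref{thm1}. Suppose now that the data are as in Theorem \ref{thm3}. Since $\gamma\ge0$ and $\gamma+\alpha-\alpha/p>0$, Lemma \ref{zero} bounds $\|u\|_{\bL_{p,\theta_-}}$ by the right-hand side of \eqref{par est}. Theorem \ref{interior} then bounds the first term in \eqref{par est}. The second is bounded by Lemma \ref{Lbdd}, because $\partial_tu=Lu+f$ by \eqref{weak}.

\medskip
\textbf{2}. Existence and estimates for the elliptic problem.

Let $\gamma\geq 0$ and $f\in H^\gamma_{p,\theta_+}(D)$, and put $G^\lambda_tf:=\int_0^te^{-\lambda s}P_sf\,ds$. Then $e^{\lambda t}G_t^\lambda f$ is the function \eqref{rep} with initial datum $0$ and free term $e^{\lambda t}f$. By Step 1, for every $T$,
$$
\int_0^Te^{\lambda pt}\|G^\lambda_tf\|^p_{H^{\gamma+\alpha}_{p,\theta_-}}\,dt\le C\|f\|^p_{H^\gamma_{p,\theta_+}}\int_0^Te^{\lambda pt}\,dt .
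$$
Since $\int_0^\infty e^{\lambda pt}dt=\infty$, it follows that
\begin{equation}\label{liminf}
\liminf_{t\to\infty}\|G^\lambda_tf\|_{H^{\gamma+\alpha}_{p,\theta_-}}\le C\|f\|_{H^\gamma_{p,\theta_+}} .
\end{equation}

Apply \eqref{liminf} to $|f|$ with $\gamma=\lambda=0$. Monotone convergence gives $G^0|f|\in L_{p,\theta_-}(D)$. By dominated convergence, $G^\lambda_tf\to G^\lambda f$ as $t\to\infty$, and $G^\lambda f\to G^0f$ as $\lambda\downarrow0$, both in $L_{p,\theta_-}(D)$. The norm of $H_p^{\gamma+\alpha}$ is lower semicontinuous under convergence in $L_p$. So \eqref{liminf} and Fatou's lemma for the sum in \eqref{norm} yield
$$
\|G^\lambda f\|_{H^{\gamma+\alpha}_{p,\theta_-}}\le C\|f\|_{H^\gamma_{p,\theta_+}} .
$$

For $\phi\in C_c^\infty(D)$, \eqref{weak} gives
$$
\frac{d}{dt}\langle G^\lambda_tf,\phi\rangle=\langle G^\lambda_tf,L\phi-\lambda\phi\rangle+\langle f,\phi\rangle .
$$
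As $t\to\infty$, both $\langle G^\lambda_tf,\phi\rangle$ and the right-hand side have finite limits. The limit of the right-hand side must therefore be zero. Thus $u=-G^\lambda f$ is a weak solution of \eqref{ell}. Finally $\lambda u=Lu-f$, and Lemma \ref{Lbdd} completes the proof of \eqref{ell est}.

\medskip
\textbf{3}. Uniqueness.

Define $p'$ and $\theta'$ by $1/p+1/p'=1$ and $\theta/p+\theta'/p'=d$, and put $\theta'_\pm:=\theta'\pm\alpha p'/2$. Then $\theta'\in(d-1,d-1+p')$, so everything proved above applies to $(p',\theta')$. By H\"older's inequality,
$$
|\langle u,g\rangle|\le\|u\|_{L_{p,\theta_-}}\|g\|_{L_{p',\theta'_+}} .
$$

Take $\chi\in C_c^\infty(\bR)$ equal to $1$ near $0$, and put
$$
\chi_j(x):=\chi(|x|/j)\big(1-\chi(j\psi(x))\big).
$$
Then $\chi_j\in C_c^\infty(D)$, $|\nabla^k\chi_j|\le C(k)\rho^{-k}$, and $\chi_j=1$ on any given compact subset of $D$ for large $j$. If $w\in H^2_{p',\theta'_-}(D)$, then $\chi_jw\to w$ in this space, by \eqref{integer} and dominated convergence. Since $\alpha<2$, Lemma \ref{Lbdd} gives
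\begin{equation}\label{cut}
\chi_jLw-L(\chi_jw)\to0\quad\text{in }L_{p',\theta'_+}(D).
\end{equation}
For the same reason, \eqref{cut} holds in $\bL_{p',\theta'_+}(D,T)$ if $w\in\bH^2_{p',\theta'_-}(D,T)$.

Let $u\in L_{p,\theta_-}(D)$ be a weak solution of \eqref{ell} with $f=0$. For $g\in C_c^\infty(D)$ put $w:=G^\lambda g$. By Step 2, $\lambda w-Lw=g$ in $D$, and $w\in H^m_{p',\theta'_-}(D)$ for all $m$. Hence $\chi_jw\in C_c^\infty(D)$, and by \eqref{cut},
$$
0=\langle u,(\lambda-L)(\chi_jw)\rangle=\langle u,\chi_jg+\chi_jLw-L(\chi_jw)\rangle\to\langle u,g\rangle .
$$
Thus $u=0$.

Now let $u\in\bL_{p,\theta_-}(D,T)$ be a weak solution of \eqref{par} with zero data. For $g\in C_c^\infty((0,T)\times D)$ put $w(t):=\int_0^tP_sg(t-s)\,ds$. This function vanishes near $t=0$, and $\partial_t^kw$ is given by the same formula with $\partial_t^kg$ in place of $g$. By Step 1, $\partial_tw-Lw=g$, and $\partial_t^kw\in\bH^m_{p',\theta'_-}(D,T)$ for all $k$ and $m$. So $w$ is smooth in $[0,T]\times D$, and we may take $\phi(t)=\chi_jw(T-t)$ in \eqref{weak2}. We get
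$$
0=\int_0^T\big\langle u(T-t),\,\chi_jg(t)+\chi_jLw(t)-L(\chi_jw(t))\big\rangle\,dt\to\int_0^T\langle u(T-t),g(t)\rangle\,dt .
$$
Thus $u=0$ a.e., and \eqref{weak} shows that $u(t)=0$ for every $t$. This completes the proof of the four theorems. \qed

\appendix

\section{Auxiliary results}

We use two elementary properties of $D$. For $z\in\partial D$, $x\in\bR^d$ and $r,s>0$,
\begin{equation}\label{geom}
|B_r(z)\setminus D|\ge cr^d,\qquad |\{y\in D\cap B_r(x):\rho(y)\le s\}|\le Csr^{d-1}.
\end{equation}
Both are clear for a half space. For bounded $D$, the first follows from the graph representation when $r$ is small, and then from the boundedness of $D$ for all $r$. The second holds because $\partial D$ is covered by finitely many Lipschitz graphs.

\begin{lemma}\label{dist}
The function $\psi$ in \eqref{psi} is smooth in $D$ and satisfies \eqref{psi est}. Moreover, for $\beta\in(-1,\alpha)$ and $x\in D$,
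\begin{equation}\label{tail}
\int_D\frac{\rho(y)^\beta}{(\rho(x)+|x-y|)^{d+\alpha}}\,dy\le C\rho(x)^{\beta-\alpha}.
\end{equation}
\end{lemma}

\begin{proof}
Since $|x-y|\ge\rho(x)$ for $y\in D^c$, differentiation under the integral sign gives $|\nabla^k\psi^{-\alpha}|\le C(k)\rho^{-\alpha-k}$ for $k\ge0$. Let $z\in\partial D$ be a nearest point to $x$. Integrating only over $B_{\rho(x)}(z)\setminus D$ and using \eqref{geom}, we get $\psi^{-\alpha}\ge c\rho^{-\alpha}$. Now \eqref{psi est} follows from the chain rule.

For $r\ge\rho(x)$ we have $\rho\le2r$ on $B_r(x)$. Summing over the layers $\{2^{-k}r<\rho\le2^{1-k}r\}$ and using \eqref{geom}, we obtain
$$
\int_{D\cap B_r(x)}\rho^\beta\,dy\le C\sum_{k\ge0}(2^{-k}r)^{\beta+1}r^{d-1}\le Cr^{d+\beta}.
$$
Apply this with $r=2^k\rho(x)$, $k\ge0$. The integral in \eqref{tail} is then at most $C\sum_{k\ge0}(2^k\rho(x))^{\beta-\alpha}\le C\rho(x)^{\beta-\alpha}$.
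\end{proof}

\begin{lemma}\label{line}
Let $\beta\in(\alpha/2-1,\alpha/2)$ and $w(x):=(x^1)^\beta1_{x^1>0}$. Then $Lw=-c\,(x^1)^{\beta-\alpha}$ in $\bR^d_+$, with $c=c(d,\alpha,\beta)>0$.
\end{lemma}

\begin{proof}
Integrating out the tangential variables and scaling, we see that $Lw(x)$ is a positive multiple of $(I(\beta)-1/\alpha)(x^1)^{\beta-\alpha}$, where
$$
I(\beta):=\mathrm{p.v.}\!\int_0^\infty\frac{s^\beta-1}{|s-1|^{1+\alpha}}\,ds
=\int_0^1\frac{s^\beta+s^{\alpha-1-\beta}-1-s^{\alpha-1}}{(1-s)^{1+\alpha}}\,ds .
$$
The second equality comes from the substitution $s\mapsto1/s$ on $(1,\infty)$. It moves the endpoint $1+\delta$ to $1-\delta+O(\delta^2)$, which changes the truncated integral by $O(\delta^{2-\alpha})$.

The last numerator is strictly convex in $\beta$. At both $\beta=\alpha/2-1$ and $\beta=\alpha/2$ it equals $(1-s^{\alpha/2})(s^{\alpha/2-1}-1)$. Hence, for $\beta$ strictly between these values,
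$$
I(\beta)<\int_0^1\frac{(1-s^{\alpha/2})(s^{\alpha/2-1}-1)}{(1-s)^{1+\alpha}}\,ds
=\Big[-\frac{(1-s^{\alpha/2})^2}{\alpha(1-s)^\alpha}\Big]_0^1=\frac1\alpha . \qedhere
$$
\end{proof}

\end{document}
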